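\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On perfect and self-injective group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Renault's theorem that a group ring $A[G]$ is left self-injective if and only if $A$ is left self-injective and $G$ is finite. No subgroup of $G$ appears in the proof, and in particular there is no reduction to locally finite groups. Its first half also proves the theorem of Renault and Woods that $G$ is finite when $A[G]$ is left perfect.
\end{abstract}

\maketitle

Throughout, $A$ is a nonzero ring with identity, possibly noncommutative, $G$ is a group, and $R=A[G]$. The augmentation $\varepsilon\colon R\to A$ is the ring homomorphism $\sum a_g g\mapsto\sum a_g$. We write $|x|$ for the number of elements in the support of $x\in R$, so that $|xy|\le |x|\,|y|$. General references on group rings are \cite{connell,passman}.

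The infinitude of a group will be used only through the following familiar observation.
\begin{enumerate}
\item[(S)] \emph{If $G$ is infinite and $x,y,z\in R$, there is $g\in G$ such that $xgy$ and $z$ have disjoint supports.}
\end{enumerate}
Any $g$ outside the finite set $(\supp x)^{-1}(\supp z)(\supp y)^{-1}$ will do.

\section{Left perfect group rings}

A ring is left perfect when its principal right ideals satisfy the descending chain condition \cite{bass}. The next theorem is due to G.~Renault \cite[Theorem~3]{renault} and S.~Woods \cite{woods}. Renault reduces to a field and then uses finite normal subgroups and Sylow's theorems. J.-M.~Goursaud \cite{goursaud} gave an easier proof, based on annihilators attached to finite subgroups. We obtain the finiteness of $G$ directly from the chain condition.

\begin{theorem}\label{thm:perfect}
Conditions \textup{(1)} and \textup{(2)} below are equivalent.
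\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A[G]$ is left perfect.
\item \begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is left perfect;
\item $G$ is finite.
\end{enumerate}
\end{enumerate}
\end{theorem}

(2) $\implies$ (1): We argue as in \cite{renault}. By a theorem of Bj\"ork \cite{bjork}, the finitely generated submodules of any right module over a left perfect ring satisfy the descending chain condition. When $G$ is finite, every principal right ideal of $R$ is a finitely generated $A$-submodule of $R_A$, and (1) follows. This implication is not needed in Section~2.

(1) $\implies$ (2): A descending chain $(a_nA)$ in $A$ gives a descending chain $(a_nR)$ in $R$, and $\varepsilon(a_nR)=a_nA$. This proves (a). Assertion (b) is the following proposition.

\begin{proposition}\label{prop:chain}
If $G$ is infinite, then $R$ has an infinite strictly descending chain of principal right ideals.
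\end{proposition}

Suppose that it has none. Among the elements $p$ with $\varepsilon(p)=1$, choose one with $pR$ minimal. Then $p\ne0$. Among the nonzero elements $u$ of $Rp$, choose one with $uR$ minimal. We claim that
\begin{equation}\label{eq:star}
ua\neq0\quad\text{for every $a\in R$ with $\varepsilon(a)=1$.}
\end{equation}
Indeed, $\varepsilon(pa)=1$, so $paR=pR$ by the choice of $p$. Since $u\in Rp$, multiplying on the left gives $uaR=uR\ne0$.

In particular $up\ne0$. By (S) there is $g\in G$ with $ugp\ne up$. Thus $u(1-g)p$ is a nonzero element of $Rp$ lying in $uR$, and by the choice of $u$ it generates $uR$. Write $u=u(1-g)pc$ with $c\in R$. Then $a=1-(1-g)pc$ satisfies $\varepsilon(a)=1$ and $ua=0$, contrary to \eqref{eq:star}. \qed

\medskip
The proposition also contains I.~G.~Connell's theorem \cite{connell} that $G$ is finite when $A[G]$ is Artinian.

\section{Self-injective group rings}

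The main result is \cite[Theorem~4]{renault}. Connell \cite{connell} had proved all of it except the finiteness of $G$, in place of which he obtained local finiteness. Renault completes the proof with the Hall--Kulatilaka theorem on infinite Abelian subgroups \cite{hall}, a theorem of Faith \cite{faith}, the structure of Artinian Abelian groups, and Pascaud's computation for quasi-cyclic groups. Much shorter proofs over a field are given by D.~R.~Farkas \cite{farkas} and D.~S.~Passman \cite[Chapter~3]{passman}. The shortest argument known to us still shows first that $G$ is locally finite, and then applies injectivity to a series built on an increasing chain of finite subgroups.\footnote{The accounts of \cite{farkas,lawrence,passman} given in this note are from memory.}

We use only Proposition~\ref{prop:chain} and Baer's criterion \cite{baer}: a ring is left self-injective if and only if every homomorphism of left modules from a left ideal into the ring is right multiplication by an element.

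\begin{theorem}\label{thm:injective}
Conditions \textup{(1)} and \textup{(2)} below are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A[G]$ is left self-injective.
\item \begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is left self-injective;
\item $G$ is finite.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let $t(x)\in A$ denote the coefficient of the identity in $x\in R$. The first two arguments below are standard, and are included for completeness.

(2) $\implies$ (1): Let $I$ be a left ideal of $R$ and let $\varphi\colon I\to R$ be $R$-linear. By (a), $t\circ\varphi$ extends to a left $A$-linear map $\lambda\colon R\to A$. By (b), we may define
\[
\Phi(x)=\sum_{g\in G}\lambda(g^{-1}x)\,g\qquad(x\in R).
\]
This map is $A$-linear, and the substitution $g\mapsto hg$ gives $\Phi(hx)=h\Phi(x)$ for $h\in G$. For $x\in I$, the element $\lambda(g^{-1}x)=t(g^{-1}\varphi(x))$ is the coefficient of $g$ in $\varphi(x)$. So $\Phi$ is an $R$-linear extension of $\varphi$.

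(1) $\implies$ (2)(a): Let $L$ be a left ideal of $A$ and let $\varphi\colon L\to A$ be $A$-linear. Applied to each coefficient, $\varphi$ gives an $R$-linear map from the left ideal $L[G]$ into $R$. This map is right multiplication by some $r\in R$, whence $\varphi(a)=a\,t(r)$ for all $a\in L$.

(1) $\implies$ (2)(b): Suppose that $G$ is infinite, and take a chain $p_1R\supsetneq p_2R\supsetneq\cdots$ from Proposition~\ref{prop:chain}. For each $n$ there is $u_n\in R$ with
\[
u_np_n\ne0,\qquad u_np_{n+1}=0.
\]
Otherwise $xp_{n+1}\mapsto xp_n$ would be a well-defined homomorphism $Rp_{n+1}\to R$, and Baer's criterion would give $p_n\in p_{n+1}R$.

By (S), the support of any element of $R$ can be enlarged by adding $u_np_ng$ for a suitable $g\in G$, and this can be repeated at will. We may therefore choose $c_1,c_2,\ldots\in R$, one after another, so that
\[
\bigl|u_n(p_1c_1+\cdots+p_nc_n)\bigr|>n\,|u_n|\qquad(n\ge1).
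\]
Since $u_np_k=0$ for $k>n$, the sum $\sum_k xp_kc_k$ has only finitely many nonzero terms for each $x$ in the left ideal $\sum_n Ru_n$. It defines a homomorphism from this left ideal into $R$, which is right multiplication by some $r\in R$. Hence
\[
n\,|u_n|<\bigl|u_n(p_1c_1+\cdots+p_nc_n)\bigr|=|u_nr|\le|u_n|\,|r|.
\]
Thus $|r|>n$ for every $n$, which is absurd. \qed

\begin{remark}
The existence of $u_n$ is the annihilator argument of Ikeda and Nakayama \cite{ikeda}. Summing a series along an increasing chain of annihilators is also an old device. It occurs in the proof by finite subgroups, and in J.~Lawrence's proof that countable self-injective rings are quasi-Frobenius \cite{lawrence}. Here the size of supports takes the place of countability. We have not seen elsewhere the proof of Proposition~\ref{prop:chain}, or this way of deducing Theorem~\ref{thm:injective} from it.

For Theorem~\ref{thm:injective} alone, we claim no saving in length over a tightly written version of the proof by finite subgroups. The simplification lies in what is needed. Local finiteness, chains of subgroups and the annihilators of their augmentation ideals all disappear, and the finiteness assertions of Theorems~\ref{thm:perfect} and~\ref{thm:injective} come from one argument, valid over every coefficient ring.
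\end{remark}

\end{document}
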